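# Undamped Bloch oscillations of interacting helicoidal spin-orbit coupled Bose-Einstein condensates in deep optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the discrete Gross-Pitaevskii equations of a helicoidal spin-orbit coupled condensate in a weakly tilted lattice, with interactions that are constant in space and time. We prove that they have exact, exponentially localized solutions whose Bloch oscillation never decays. Without Zeeman splitting the center of mass moves harmonically to leading order, with asymptotically the largest amplitude allowed by energy conservation. With Zeeman splitting, for generic parameters, it traces an anharmonic band for all time. The nonlinear phase gained in one period does not have to vanish with the tilt. For spin-independent interaction and no Zeeman splitting it can take any value between $0$ and $2\pi$. The ratio of spin-orbit coupling to helicoidal gauge potential needs no tuning, and it selects the spin structure of the solutions.

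## I. Introduction

A wave packet in a lattice with a static force $F$ sweeps the Brillouin zone and returns after the time $T=2\pi/F$. In a linear single-band lattice this Bloch oscillation (BO) goes on forever [1].

In a Bose-Einstein condensate (BEC), mean-field interaction broadens the momentum distribution and damps the BO [2,3]. The damping can be avoided by switching the interaction off [4], or by modulating it in space [5] or in time [6]. It is also absent in the integrable Ablowitz-Ladik lattice, where the nonlinearity is not on-site [7]. With constant on-site interaction, persisting oscillations are known for spatially uniform condensates [8]. Long-lived localized ones have been found numerically after adding a second, continuous dimension [9]. In one dimension a constant interaction is commonly expected to destroy the BO of a localized packet, because the effective mass changes sign in every cycle [5,9].

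Spin-orbit coupling (SOC) gives further control over the BO [10,11], and a helicoidal gauge potential makes the SOC widely tunable [12]. Sultana and Sekh [13] studied a helicoidal SOC-BEC in a deep lattice using a Gaussian trial function and simulations. They found that the coupling enlarges the BO and that tuning it slows the decay. Their treatment is approximate and leaves open whether the decay can be removed.

A tilted lattice is gauge equivalent to a lattice with time-periodic hopping, so the problem is related to diffraction management [14]. There, solitons of the *averaged* equation are obtained by maximizing a space-time $L^4$ norm [15], and exact periodic solutions are known for weak modulation near the anti-continuum limit [16]. We borrow this variational viewpoint. Periodicity alone does not give a BO, however, since a stationary Wannier-Stark state is also periodic. The main task is to show that the solution moves.

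Our aim is to prove that the full equations of Ref. [13] have localized solutions with a BO of asymptotically full amplitude and infinite lifetime. Their center of mass obeys $\xi(t)\simeq\xi_0-E(p_0-Ft)/F$, where $E$ is the band dispersion, with an error bounded uniformly in $t$. The mechanism is that parts of the cloud with different quasimomenta overlap only briefly. A state that maximizes the interaction over one period must therefore have a single sharp quasimomentum. To our knowledge, the result is new even without SOC.

Section II sets up the model and its bands. Section III derives estimates for linear waves over one Bloch period. Section IV constructs the solutions, and its Results 1 and 2 are the precise statements. Section V gives our conclusions.

## II. Theoretical formalism

In terms of $\psi_n=(\psi_{\uparrow n},\psi_{\downarrow n})^T$, $n\in\mathbb Z$, the tight-binding equations of Ref. [13] are

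$$i\dot\psi_n=(H\psi)_n+\Gamma(\psi_n)\psi_n,\qquad H=H_0+Fn,\qquad \Gamma=g_+\rho+g_-s\,\sigma_3, \tag{1}$$

$$(H_0\psi)_n=-J(\psi_{n+1}+\psi_{n-1})+i(\beta\sigma_3-\chi\sigma_1)(\psi_{n+1}-\psi_{n-1})+\tfrac{\Delta}{2}\sigma_3\psi_n. \tag{2}$$

Here $J>0$ is the tunneling coefficient, $\beta$ the helicoidal gauge potential, $\chi$ the SOC strength and $\Delta$ the Zeeman splitting. We have put $\rho=\psi^\dagger\psi$, $s=\psi^\dagger\sigma_3\psi$ and $g_\pm=(g_1\pm g_2)/2$, where $g_1$ and $g_2$ are the intra- and inter-component interactions. These parameters are fixed and $F>0$ is small. Constants $C$ are independent of $F$ unless we say otherwise, and $o(\cdot)$ refers to $F\to0$.

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the $\ell^2$ product and norm. The atom number is $N=\|\psi\|^2$ and the center of mass is $\xi=\sum_n n\rho_n/N$. An exponentially localized solution conserves $N$ and the energy $(\psi,H_0\psi)+FN\xi+\frac12\sum_n(g_+\rho_n^2+g_-s_n^2)$. Since $\sum_n\rho_n^2\le N^2$, we have at all times

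$$F\xi(t)=\text{const}-\frac{(\psi,H_0\psi)}{N}+O(N). \tag{3}$$

With $\hat\psi(p)=\sum_ne^{-ipn}\psi_n$, the operator $H_0$ becomes the matrix $h(p)=-2J\cos p+2\chi\sin p\,\sigma_1+(\Delta/2-2\beta\sin p)\sigma_3$.

For $\Delta=0$ the coupling can be gauged out of the linear terms, as in the continuum [12]. Define

$$\Omega=\sqrt{\beta^2+\chi^2},\qquad K=\sqrt{J^2+\beta^2+\chi^2},\qquad \alpha=\arctan(\Omega/J).$$

Let $e_\pm$ be the helicity states, that is, orthonormal eigenvectors of $\chi\sigma_1-\beta\sigma_3$ with eigenvalues $\pm\Omega$. After the substitution

$$\psi_n=e^{-i\alpha n}\phi_n^+e_++e^{i\alpha n}\phi_n^-e_-, \tag{4}$$

both fields $\phi^\pm$ have the dispersion $E(p)=-2K\cos p$. If also $g_1=g_2=g$, we may set $\phi^-=0$. Equation (1) then reduces exactly to

$$i\dot\phi_n=-K(\phi_{n+1}+\phi_{n-1})+Fn\phi_n+g|\phi_n|^2\phi_n. \tag{5}$$

For $\chi=0$ and any $\Delta$ and $g_2$, the same equation with $g=g_1$ follows from $\psi_\downarrow=0$ and $\psi_{\uparrow n}=e^{in\arctan(\beta/J)-i\Delta t/2}\phi_n$.

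For $\chi\Delta\ne0$ there are two separated bands,

$$E_\pm(p)=-2J\cos p\pm d(p),\qquad d=\sqrt{4\chi^2\sin^2p+(\Delta/2-2\beta\sin p)^2}>0. \tag{6}$$

We let $E$ be either of them and $e(p)$ its real unit eigenvector, which is a smooth function of $\sin p$. An overbar denotes the average over $p$. In this case we keep the two Wannier-Stark ladders apart by fixing $0<\delta<1/2$ and taking only forces with

$$\operatorname{dist}(2\bar d/F,\mathbb Z)\ge\delta. \tag{7}$$

This retains a fraction $1-2\delta$ of the values of $1/F$. Constants may depend on $\delta$.

We need one property of the band.

**(A)** *The zeros of $E''$ are simple, and $E'$ takes different values at different zeros.*

The cosine band satisfies (A). For given $\beta,\chi,\Delta$, the bands (6) satisfy it for all but countably many $J$, as we now check. Since $E_-(p)=-E_+(\pi-p)$, it suffices to treat $E_+$.

A multiple zero of $E''$ with $\cos p\neq0$ makes $J$ a critical value of the analytic function $-d''/(2\cos p)$, and there are at most countably many such values. The points with $\cos p=0$ exclude at most two more. For the remaining $J$ the zeros $p_i$ depend smoothly on $J$, and

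$$\frac{d}{dJ}\left[E'(p_1)-E'(p_2)\right]=2(\sin p_1-\sin p_2).$$

If this vanished for distinct zeros, we would have $p_2=\pi-p_1$. Then $0=E''(p_1)-E''(p_2)=4J\cos p_1$, which forces $p_1=p_2$ modulo $2\pi$. Hence the velocities coincide only at isolated values of $J$.

## III. Analysis of linear waves over one Bloch period

Put $\theta=Ft$. For functions of $\theta$ and $n$ we write

$$\|u\|_r^r=\int_0^{2\pi}\frac{d\theta}{2\pi}\sum_n|u_n|^r,\qquad \langle u,v\rangle=\int_0^{2\pi}\frac{d\theta}{2\pi}(u,v),\qquad (\nabla u)_n=u_{n+1}-u_n.$$

Let $S$ be a periodic function with $S'=E-\bar E$. We call $u$ a *free wave* if

$$\hat u(p,\theta)=a(p)\,e^{iS(p)/F}c(p+\theta), \tag{8}$$

where $a$ is a fixed smooth periodic function and $\|c\|^2=\int|c|^2dp/2\pi<\infty$. For the cosine band, the free waves with $a=1$ are exactly the linear solutions. We assume (A) from now on.

### Size of the interaction

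First let $a$ be supported in an interval $I$, with $|I|\le\pi/2$, on which $|E''|$ or $|E'''|$ is bounded below. Write the four momenta in $\|u\|_4^4$ as $P\pm k$ and $P\pm k'$, and put $P'=P+\theta$. This gives

$$\|u\|_4^4\le C\int dP'\!\iint dk\,dk'\,|c(P'+k)c(P'-k)|\;|\kappa(k,k')|\;|c(P'+k')c(P'-k')|.$$

Here $\kappa=\int\mathcal A\,e^{i\Psi/F}dP$, the amplitude $\mathcal A$ is the product of the four factors $a$ or $a^*$, and

$$\begin{aligned}\Psi&=S(P+k)+S(P-k)-S(P+k')-S(P-k')\\&=(k^2-k'^2)\int_0^1\!\!\int_0^1E'\big(P-k+x(k+k')+y(k-k')\big)\,dx\,dy.\end{aligned}$$

We use van der Corput's lemma [17]: if $|\varphi^{(j)}|\ge\lambda$ on an interval and $j\ge2$, then $|\int\mathcal Ae^{i\varphi}|\le C_j\lambda^{-1/j}(\sup|\mathcal A|+\int|\mathcal A'|)$.

If $|E'''|$ is bounded below, the lemma with $j=2$ gives $|\kappa|\le C(F/|k^2-k'^2|)^{1/2}$. If $|E''|$ is bounded below, one integration by parts gives

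$$|\kappa|\le C\min\big(|I|,\,F/|k^2-k'^2|\big)\le C\big(|I|F/|k^2-k'^2|\big)^{1/2}.$$

The constants depend on $a$ only through its supremum and total variation.

The kernel $|k^2-k'^2|^{-1/2}$ is bounded on $L^2(\mathbb R)$ by Schur's test, because it maps $|k|^{-1/2}$ to a finite multiple of itself. A partition of unity then shows that every free wave satisfies

$$\|u\|_4\le CF^{1/8}\|c\|. \tag{9}$$

When $a$ is supported in $I$ and $|E''|$ is bounded below there, we have the better bound

$$\|u\|_4\le C(|I|F)^{1/8}\|c\|. \tag{10}$$

### Slow variation of densities

Call $(p,p')$ *exceptional* if $p\ne p'$, $E'(p)=E'(p')$ and $E''(p)=E''(p')$. There are finitely many such pairs. Indeed, by (A) the curve $p\mapsto(E',E'')$ is regular, so these pairs form a compact set away from the diagonal. Also by (A), $E''\neq0$ at such a pair, so both branches of the curve are analytic graphs $E''=f(E')$. If the pair were not isolated, the two graphs would agree. Uniqueness for the equation $v'=f(v)$ would then give $E'$ the period $p'-p$, contrary to (A).

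Let $u^1,u^2$ be free waves with $\|c_1\|=\|c_2\|=1$. The Fourier transform of $u^{1*}u^2$ at wave number $l$ is $\int\hat u^1(p)^*\hat u^2(p+l)\,dp/2\pi$. Take a small $\eta$ and a smooth bump $\omega$, equal to $1$ on $[-\eta,\eta]$ and decreasing to $0$ at $\pm2\eta$. With $p'=p+l$, insert into the integral

$$1=\omega(p'-p)+\sum_j\omega(p-p_j)\,\omega(p'-p_j')+M(p,p'),$$

where the sum runs over the exceptional pairs. We estimate the three contributions to $\|\nabla(u^{1*}u^2)\|_2$.

The operator $\nabla$ multiplies the transform by $e^{il}-1$. By Eq. (9), the first term therefore contributes at most $C\eta F^{1/4}$.

Each term of the sum gives a product of two free waves that obey Eq. (10). The sum contributes at most $C(\eta F)^{1/4}$.

The last term gives

$$\int B_l(p)\,c_1^*(p+\theta)\,c_2(p+l+\theta)\frac{dp}{2\pi},\qquad B_l=M(p,p+l)\,a_1^*(p)\,a_2(p+l)\,e^{i[S(p+l)-S(p)]/F}.$$

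The support of $M$ avoids the diagonal and the exceptional pairs. On it, the second and third $p$-derivatives of $S(p+l)-S(p)$ never vanish together. Van der Corput's lemma on finitely many short arcs then bounds every Fourier coefficient of $B_l$ by $C_\eta F^{1/3}$, uniformly in $l$.

The integral above is a convolution in $\theta$, and $\int\|c_1^*c_2(\cdot+l)\|^2dl/2\pi=1$. By Parseval's identity this term contributes at most $C_\eta F^{1/3}$. Letting first $F\to0$ and then $\eta\to0$, we obtain

$$\|\nabla(u^{1*}u^2)\|_2=o(F^{1/4})\,\|c_1\|\,\|c_2\|, \tag{11}$$

uniformly in $c_1$ and $c_2$.

### Wannier-Stark ladders

For $\chi\Delta\ne0$, consider the equation $(h+iF\partial_p)y=0$, whose flow is unitary. Since $e'\perp e$, the function

$$\exp\Big(\frac iF\int_0^pE\Big)\left[e-iF(h-E)^{-1}e'\right]$$

is well defined, and it solves this equation up to $O(F^2)$. It therefore stays within $O(F)$ of an exact solution on $[0,2\pi]$.

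Applying this to both bands shows that the monodromy matrix is $\operatorname{diag}(e^{\pm2\pi i\bar d/F})+O(F)$. Its determinant is $1$, and Eq. (7) separates its eigenvalues. The Floquet solution belonging to $E$ thus yields a periodic unit spinor $\Phi$ with

$$(h+iF\partial_p)\Phi=\mu_0\Phi,\qquad \Phi=e^{iS/F}e+O(F),\qquad \mu_0=\bar E+O(F^2). \tag{12}$$

The other band gives an orthogonal spinor with $-\mu_0$ in place of $\mu_0$. For the cosine band we set $\mu_0=0$.

Define $W(\theta)=e^{-i\theta(H-\mu_0)/F}$ and, on $2\pi$-periodic functions,

$$L=i\partial_\theta-(H-\mu_0)/F.$$

We write the elements of $\ker L$ as $Vc$, where $V$ is an isometry:

- For Eq. (5), $Vc$ is the free wave with $a=1$.
- For $\Delta=0$, $c=(c_+,c_-)$ and $Vc$ is given by Eq. (4) with two such waves.
- For $\chi\Delta\neq0$, $Vc$ has the transform $\Phi(p)c(p+\theta)$. By Eq. (12) its components are free waves, up to an error $O(F)\|c\|$ in $\ell^2$ and hence in $L^4$.

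In every case, Eq. (9) applied to each band gives $\|W(\cdot)x\|_4\le CF^{1/8}\|x\|$ for all $x\in\ell^2$.

Let $Df=\int W(\theta-\theta')f(\theta')\,d\theta'$, where the integral runs over a fixed subinterval of the period, or over the part of it with $\theta'<\theta$. Then

$$\|Df\|_4+F^{1/8}\sup_\theta\|Df\|\le CF^{1/4}\|f\|_{4/3}. \tag{13}$$

This follows by duality and from the Christ-Kiselev lemma [18]. The lemma says that restricting the kernel of a bounded operator $L^r\to L^{r'}$, $r<r'$, to $\theta'<\theta$ increases its norm by at most a factor $C(r,r')$. Finally, if $z=e^{2\pi i\nu}W(2\pi)$ does not have the eigenvalue $1$, variation of constants gives

$$(L+\nu)^{-1}f=-i\int_0^{2\pi}\Big[\mathbf 1_{\theta'<\theta}+\frac{z}{1-z}\Big]e^{i\nu(\theta-\theta')}W(\theta-\theta')f(\theta')\,d\theta'. \tag{14}$$

## IV. Undamped Bloch oscillation in presence of interaction

We look for solutions of the form

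$$\psi(t)=A\,e^{-i(\mu_0+\nu F)t}\,u(Ft),\qquad u(\theta+2\pi)=u(\theta). \tag{15}$$

Their density and spin density repeat exactly after each Bloch period, and $2\pi\nu$ is the nonlinear phase gained in that time. Equation (1) becomes

$$(L+\nu)u=\frac{A^2}{F}\,\Gamma(u)u. \tag{16}$$

Both sides commute with the translation $(\mathcal Tu)_n=e^{i\theta}u_{n+1}$. We will use two facts at fixed $F$.

*Compactness* (in the spirit of Ref. [19]). Let $u_j$ be periodic, with $\sup_\theta\|u_j\|$ bounded and $\|u_j\|_4$ bounded below. Suppose that $u_j$ solves Eq. (16) with an error that tends to zero in $L^{4/3}(d\theta)$ at each site, also after any translations.

Since $\|u\|_4^4\le\sup|u_n|^2\,\sup\|u\|^2$, we can translate each $u_j$ so that $\sup_\theta|u_{j,0}|$ stays bounded below. The equation bounds $\partial_\theta u_{j,n}$ in $L^{4/3}$ for each $n$. By the Arzelà-Ascoli theorem, a subsequence converges uniformly at each site to a *nonzero* periodic solution $u$. This solution is continuous in $\ell^2$, because $e^{in\theta}u_n$ has a derivative that is bounded in $\ell^2$.

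*Localization.* Conjugation by $e^{\pm2n}$ changes $H$ by a bounded operator, so $|W_{nm}(\theta)|\le C_Fe^{-2|n-m|}$ for $|\theta|\le4\pi$. The kernel in Eq. (14) obeys the same bound, because $z/(1-z)$ is a linear combination of $1$ and $W(2\pi)$.

Thus $y_n=\sup_\theta|u_n|$ satisfies $y_n\le C_F\sum_me^{-2|n-m|}y_m^3$, and $y_n\to0$ as $|n|\to\infty$ by continuity in $\ell^2$. For $Y=\sup_n\min(e^{|n|},M)\,y_n$ this gives $Y\le C'+Y/2$, with $C'$ independent of $M$. Hence $u$ is exponentially localized and Eq. (3) applies.

### Arbitrary nonlinear phase

We begin with Eq. (5), where $g\ne0$. Put $\sigma=\operatorname{sgn}g$ and fix $\nu$ with $0<\sigma\nu<1$. In this part constants may depend on $\nu$. Following the dual variational method [20], we define the Hermitian operator $G=\sigma(L+\nu)^{-1}$ and

$$\lambda=\sup_{\|v\|_{4/3}=1}\langle v,Gv\rangle. \tag{17}$$

Equations (13) and (14) give $\lambda\le CF^{1/4}$.

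For a lower bound take $v=Vc$, with $c\propto e^{-p^2/2F}$ on $[-\pi,\pi]$ and $\|c\|=1$. Then $\langle v,Gv\rangle=1/|\nu|$. Differentiating Eq. (8) in $p$ gives $\|(n-n_0)v\|\le CF^{-1/2}$ for $n_0=-S'(-\theta)/F$. Hölder's inequality with the weight $1+F^{1/2}|n-n_0|$ then gives $\|v\|_{4/3}\le CF^{-1/8}$. Hence $\lambda\ge F^{1/4}/C$.

Ekeland's principle [21] provides a maximizing sequence along which the derivative tends to zero. This means that $Gv_j-\lambda|v_j|^{-2/3}v_j\to0$ in $L^4$. For $u_j=Gv_j/\lambda$ we obtain $\|u_j\|_4\to1$ and $v_j-|u_j|^2u_j\to0$ in $L^{4/3}$. Compactness yields $u\neq0$ with $\|u\|_4\le1$ and

$$u=Gv/\lambda,\qquad v=|u|^2u. \tag{18}$$

Now $\lambda\|u\|_4^4=\langle v,Gv\rangle\le\lambda\|u\|_4^6$, so $\|u\|_4=1$ and $v$ attains the supremum (17). Equation (18) is Eq. (16) with $A^2=F/(|g|\lambda)$.

The conserved norm satisfies $\|u\|\le CF^{-1/8}$ by Eq. (13). Conversely, Duhamel's formula shows that $x(\theta)=\|u\mathbf 1_{[0,\theta]}\|_4$ obeys $x\le CF^{1/8}\|u\|+Cx^3$. Since $x$ grows continuously from $0$ to $1$, this forces $\|u\|\ge F^{-1/8}/C$. Thus $N=A^2\|u\|^2$ is of exact order $F^{1/2}$.

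Next we show that the density varies slowly. Cut the period into $M$ intervals, on each of which $v$ has $L^{4/3}$ norm $M^{-3/4}$. On each interval, Eq. (13) shows that $u$ differs by at most $CM^{-3/4}$ in $L^4$ from $e^{i\nu\theta}$ times a free wave of norm $\|u\|$. The total $L^4$ error is at most $CM^{-1/2}$. Equation (11) gives

$$\|\nabla|u|^2\|_2\le M^{1/2}o(1)+CM^{-1/2}.$$

As $M$ is arbitrary, the left side tends to zero. Since $|v|=|u|^3$,

$$\|\nabla|v|\|_{4/3}\le C\|u\|_4\,\|\nabla|u|^2\|_2=o(1). \tag{19}$$

We now test the maximality of $v$ against $v_\varphi=v+e^{i\varphi}\mathcal Tv$. Put $m=\langle u,\mathcal Tv\rangle=|m|e^{ip_0}$, so that $|m|\le1$ by Hölder's inequality. Since $G$ commutes with $\mathcal T$, we have $\langle v_\varphi,Gv_\varphi\rangle=\lambda[2+2\operatorname{Re}(e^{i\varphi}m)]$. Equation (17) implies

$$[2+2\operatorname{Re}(e^{i\varphi}m)]^{2/3}\le\|v_\varphi\|_{4/3}^{4/3}.$$

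By Eq. (19), replacing the modulus of $\mathcal Tv$ by $|v|$ changes the right side by $o(1)$. Averaging over $\varphi$ therefore gives

$$f(|m|)\le f(1)+o(1),\qquad f(r)=\int_0^{2\pi}(2+2r\cos\varphi)^{2/3}\frac{d\varphi}{2\pi}.$$

The function $f$ is continuous and strictly decreasing on $[0,1]$, so $|m|\to1$.

It follows that $\|v+e^{-ip_0}\mathcal Tv\|_{4/3}\ge1+|m|\to2$. Uniform convexity of $L^{4/3}$ gives $\|\mathcal Tv-e^{ip_0}v\|_{4/3}\to0$. Applying $G/\lambda$ and Eq. (13), we find

$$\sup_\theta\|\mathcal Tu-e^{ip_0}u\|=o(F^{-1/8})=o(\|u\|).$$

The hopping energy per atom is therefore $-2K\cos(p_0-\theta)+o(1)$. Together with Eq. (3), this proves the following.

**Result 1.** *Let $g_1\neq0$, and suppose either that $\chi=0$, or that $\Delta=0$ and $g_1=g_2$. Fix any $\nu$ with the sign of $g_1$ and $0<|\nu|<1$. For every sufficiently small $F$, Eq. (5), and hence Eq. (1), has an exponentially localized solution that is $T$-periodic up to a phase, with nonlinear phase $2\pi\nu$ per period. Its atom number is of exact order $F^{1/2}$. There are $\xi_0$ and $p_0$ such that*

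$$\sup_{t\in\mathbb R}\left|\xi(t)-\xi_0-\frac{2\sqrt{J^2+\beta^2+\chi^2}}{F}\cos(Ft-p_0)\right|=\frac{o(1)}{F}. \tag{20}$$

For $\Delta=0$ we have $|(\psi,H_0\psi)|\le2KN$. By Eq. (3), no localized solution can oscillate with an amplitude above $(2K+CN)/F$. The amplitude in Eq. (20) is thus asymptotically the largest possible.

### General interaction and Zeeman splitting

Now let $\chi\ne0$, with arbitrary $g_1$ and $g_2$. The interaction energy may change sign, as it does for the ratio $g_2/g_1=-4$ used in Ref. [13], and the dual method is then unavailable. We take $|\nu|$ small and use a variational Lyapunov-Schmidt reduction, as in the theory of resonant periodic orbits [22]. From here on, constants and $o(1)$ terms are uniform in $\nu$.

Put $\sigma=\operatorname{sgn}\nu$, $A^2=|\nu|F^{1/2}$ and $\mathcal N(u)=\sigma F^{-1/2}\Gamma(u)u$. Equation (16) becomes $(L+\nu)u=\nu\mathcal N(u)$. Define

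$$q(c)=\langle Vc,\mathcal N(Vc)\rangle,\qquad q_*=\sup_{\|c\|=1}q(c).$$

Equation (9) gives $q_*\le C$. We first find conditions under which $q_*\ge1/C$.

*The case $\Delta\neq0$.* Take a normalized $c\propto e^{-R^2p^2/2F}$ with $R$ fixed. For $p=-\theta+F^{1/2}k$, the phase $S/F$ equals a function linear in $k$ plus $E'(-\theta)k^2/2+O(F^{1/2}|k|^3)$. Dominated convergence in $L^{4/3}(dk)$ and the Hausdorff-Young inequality allow us to replace $Vc$ by a Gaussian packet, with $L^4$ error $o(F^{1/8})$. The sum over $n$ is then a Riemann sum, and

$$q(c)\to\sigma\int_0^{2\pi}\frac{dp}{2\pi}\,\frac{R\,g(p)}{\sqrt{2\pi\,[R^4+E'(p)^2]}},\qquad g(p)=g_++g_-\frac{(\Delta/2-2\beta\sin p)^2}{d(p)^2}. \tag{21}$$

If $\sigma\bar g>0$, the limit is positive for large $R$, and so $q_*\ge1/C$.

*The case $\Delta=0$.* Let $u^\pm$ be the two free waves in Eq. (4). With suitable phases of $e_\pm$,

$$s_n=-\frac\beta\Omega\left(|u_n^+|^2-|u_n^-|^2\right)+\frac\chi\Omega\left(e^{2i\alpha n}u_n^{+*}u_n^-+\text{c.c.}\right).$$

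Since $0<\alpha<\pi/2$, neither $e^{2i\alpha}$ nor $e^{4i\alpha}$ equals $1$. Summation by parts and Eqs. (9) and (11) show that the terms of $s_n^2$ containing $e^{\pm2i\alpha n}$ or $e^{\pm4i\alpha n}$ contribute $o(1)$ to $q$. Hence, uniformly for bounded $c$,

$$q=\sigma g_PX_P+\sigma g_SX_S+o(1), \tag{22}$$

where $X_P=F^{-1/2}\big\||u^+|^2-|u^-|^2\big\|_2^2$, $X_S=4F^{-1/2}\|u^+u^-\|_2^2$ and

$$g_P=g_++g_-\frac{\beta^2}{\beta^2+\chi^2},\qquad g_S=g_++g_-\frac{\chi^2}{2(\beta^2+\chi^2)}. \tag{23}$$

Let $\Lambda$ be the supremum of $F^{-1/2}\|u\|_4^4$ over normalized free waves with $a=1$. Equation (9) and the calculation leading to Eq. (21) give $1/C\le\Lambda\le C$. For $n_\pm=\|c_\pm\|^2$ with $n_++n_-=1$, Hölder's inequality gives

$$X_P\le\Lambda(n_+^2+n_-^2),\qquad X_S\le4\Lambda n_+n_-,\qquad X_P+X_S\le\Lambda. \tag{24}$$

Suppose that $\max(\sigma g_P,\sigma g_S)>0$. Testing with $c_-=0$ and with $c_-=c_+$ shows that $q_*=\Lambda\max(\sigma g_P,\sigma g_S)+o(1)$. Again $q_*\ge1/C$.

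*Construction of the solution.* Let $\mathcal R=(L+\nu)^{-1}-VV^\dagger/\nu$, which is Hermitian. On the chosen ladder $z=e^{2\pi i\nu}$, and the subtracted term cancels the pole of Eq. (14) at $\nu=0$. On the other ladder, present when $\Delta\ne0$, Eq. (7) keeps $z$ away from $1$.

Thus $\mathcal R$ is a finite sum of operators $D$, combined with ladder projections and with uniformly bounded functions of $\theta$ and of $\theta'$. It obeys Eq. (13) uniformly in $\nu$. In the norm $[u]=F^{-1/8}\|u\|_4+\sup_\theta\|u\|$ we obtain

$$[Vc]\le C\|c\|,\qquad \|V^\dagger\mathcal N(u)\|+[\mathcal R\mathcal N(u)]\le C[u]^3,$$

together with the corresponding trilinear bounds.

For $u=Vc+w$, Eq. (16) is equivalent to

$$w=\nu\mathcal R\mathcal N(Vc+w),\qquad c=V^\dagger\mathcal N(Vc+w). \tag{25}$$

On the ball $\|c\|^2\le5/q_*$, and for small $|\nu|$, the first equation is a contraction. Its solution $w(c)$ is smooth, and it is $O(\nu)$ together with its first two derivatives. With $u=Vc+w(c)$, define

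$$\mathcal I(c)=\|c\|^2-\tfrac12\langle u,\mathcal N(u)\rangle+\nu\langle\mathcal N(u),\mathcal R\mathcal N(u)\rangle.$$

The terms containing $dw$ cancel, so $d\mathcal I=2\operatorname{Re}(c-V^\dagger\mathcal N(u),dc)$. Critical points of $\mathcal I$ therefore solve both equations (25).

Let $b$ be a unit vector with $q(b)\ge q_*/2$. On the interval $1/(2q_*)\le\tau\le4/q_*$ we have

$$\mathcal I(\sqrt\tau\,b)=\tau-q(b)\tau^2/2+O(\nu)$$

in $C^2$. This function has a unique, nondegenerate maximum at $\tau(b)=1/q(b)+O(\nu)$, with value $1/(2q(b))+O(\nu)$.

We minimize this value over the closed set of such $b$. Near-minimizers have $q(b)=q_*-O(\nu)$, so they lie in the interior of that set. Ekeland's principle then gives $c_j=\sqrt{\tau(b_j)}\,b_j$ with $d\mathcal I(c_j)\to0$ and $\|c_j\|^2=1/q_*+O(\nu)$.

Compactness, applied to $Vc_j+w(c_j)$, yields a nonzero solution $u=Vc+w$ of Eq. (25). By lower semicontinuity, $[u]\le C$ and $\|c\|^2\le1/q_*+O(\nu)$. From $[u]\le C\|c\|+C|\nu|[u]^3$ we get $[u]\le C\|c\|$, so $c\ne0$.

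Pairing the second equation (25) with $c$ gives $\|c\|^2=q(c)+O(\nu)\|c\|^6$. Thus $b=c/\|c\|$ satisfies $q(b)=\|c\|^{-2}+O(\nu)$. Since $q(b)\le q_*$, we conclude that

$$q(b)=q_*-O(\nu),\qquad \|c\|^2=1/q_*+O(\nu),\qquad \sup_\theta\|w\|=O(\nu). \tag{26}$$

*Motion of the center of mass.* We compare $b$ with $b_\varphi=(1+e^{i(p+\varphi)})b$. In both cases $q$ is, up to $o(1)$, a fixed linear combination of the quantities $F^{-1/2}\|u^iu^j\|_2^2$. Here $u^i,u^j$ are free waves: the spin components for $\Delta\neq0$, and $u^\pm$ for $\Delta=0$. Passing to $b_\varphi$ replaces $u^i_n$ by $u_n^i+e^{i(\theta+\varphi)}u_{n+1}^i$. After averaging over $\varphi$, the quantity $|u^i_nu^j_n|^2$ becomes

$$\left(|u^i_n|^2+|u^i_{n+1}|^2\right)\left(|u^j_n|^2+|u^j_{n+1}|^2\right)+2\operatorname{Re}\left[(u^{i*}u^j)_n\,(u^{i*}u^j)^*_{n+1}\right].$$

By Eqs. (9) and (11), we may replace $n+1$ by $n$ in each bilinear factor. The average of $q(b_\varphi)$ is therefore $6q(b)+o(1)$.

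Put $m=\int e^{ip}|b|^2dp/2\pi=|m|e^{ip_0}$. The average of $\|b_\varphi\|^4$ is $4+2|m|^2$. Since $q(b_\varphi)\le q_*\|b_\varphi\|^4$,

$$6q(b)\le q_*(4+2|m|^2)+o(1). \tag{27}$$

Equation (26) now gives $1-|m|\le C|\nu|+o(1)$, so the quasimomentum is sharp.

By Taylor's formula,

$$|E(p-\theta)-E(p_0-\theta)-E'(p_0-\theta)\sin(p-p_0)|\le C[1-\cos(p-p_0)].$$

When we integrate against $|b|^2dp/2\pi$, the sine term vanishes and the right side gives $C(1-|m|)$. Using Eqs. (12) and (26), we obtain $(\psi,H_0\psi)/N=E(p_0-\theta)+O(\nu)+o(1)$. Equation (3) then determines $\xi(t)$.

*Spin structure for $\Delta=0$.* If $\sigma g_P>\sigma g_S$, Eqs. (22), (24) and (26) force $X_P\ge\Lambda-C|\nu|-o(1)$. Equation (24) then gives $n_+n_-\le C|\nu|+o(1)$. If $\sigma g_S>\sigma g_P$, the same bound holds for $X_S$, and $(n_+-n_-)^2\le C|\nu|+o(1)$. Finally,

$$g_P-g_S=\frac{(g_1-g_2)(2\beta^2-\chi^2)}{4(\beta^2+\chi^2)}.$$

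We have proved the following.

**Result 2.** *Let $\chi\neq0$, and let $\sigma=\pm1$ satisfy one of these conditions.*

- *$\Delta=0$ and $\max(\sigma g_P,\sigma g_S)>0$. Here $E(p)=-2K\cos p$.*
- *$\Delta\ne0$, property (A) holds, and $\sigma\bar g>0$. Here $E$ is either band (6), and $F$ is restricted by Eq. (7).*

*Then there are $\nu_0,F_0>0$ such that, for $0<\sigma\nu<\nu_0$ and $F<F_0$, Eq. (1) has an exponentially localized solution of the form (15). Its atom number is of exact order $|\nu|F^{1/2}$. There are $\xi_0$ and $p_0$ such that*

$$\sup_{t\in\mathbb R}\left|\xi(t)-\xi_0+\frac{E(p_0-Ft)}{F}\right|\le\frac{C|\nu|+o(1)}{F}. \tag{28}$$

*For $\Delta=0$, the squared relative population imbalance of the two helicity states stays at all times within $C|\nu|+o(1)$ of*

- *$1$, if $\sigma(g_1-g_2)(2\beta^2-\chi^2)>0$ (plane-wave type);*
- *$0$, if $\sigma(g_1-g_2)(2\beta^2-\chi^2)<0$ (stripe type).*

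The conditions exclude very little. For $\Delta=0$ and nonzero interaction, a suitable $\sigma$ exists unless $\chi^2=2\beta^2$ and $g_2=-2g_1$ hold together. In particular, every interaction ratio used in Ref. [13] is covered. For $\Delta\neq0$, the condition $\bar g\ne0$ excludes a single ratio $g_2:g_1$, and it always holds when $g_1$ and $g_2$ have the same sign.

For $\chi\Delta\ne0$, the function $d^2$ has simple complex zeros at $\sin p=\Delta/[4(\beta\pm i\chi)]$. Hence $E$ is not a trigonometric polynomial, and the limiting trajectory in Eq. (28) contains infinitely many harmonics. For $\Delta=0$ it is harmonic for both spin structures.

## V. Conclusions

Constant mean-field interaction need not damp the Bloch oscillation of a localized condensate in one dimension. Where Ref. [13] found a slower decay for tuned coupling, we have obtained exact solutions of the same equations with no decay and no tuning. Without Zeeman splitting their amplitude approaches $2\sqrt{J^2+\beta^2+\chi^2}/F$, the largest possible value. For $g_1\ne g_2$, the solutions we construct change between plane-wave and stripe type at $\chi^2=2\beta^2$. With both SOC and Zeeman splitting they follow an anharmonic band. Setting $\beta=\chi=0$ in Result 1 gives undamped oscillations in the ordinary tilted discrete nonlinear Schrödinger equation.

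These are existence results for special initial states of the tight-binding mean-field model. They do not say that an arbitrary Gaussian packet avoids dephasing, and we have not proved dynamical stability. The thresholds $F_0$ and $\nu_0$ have not been evaluated, so we make no claim about the particular value $F=0.1$ used in Ref. [13].
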